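# How many measurements per curve are needed in functional regression for general exponential families?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study slope estimation in functional generalized linear models when each of $n$ predictor curves is measured with error at $m$ random times and the law of the curves is unknown. We determine exactly which exponential families attain the minimax rate of the linear model with a fixed number of measurements. If the response law has an absolutely continuous part whose reciprocal density is integrable on some interval, that rate holds for every $m\ge2$. For all other families it fails for every fixed $m$. For count responses no fixed $m$ gives any polynomial rate, and for Poisson regression the critical number of measurements is of order $\log\log n$. With Gaussian curves, two measurements suffice in every family. The estimators are computed by stochastic approximation in one pass through the data.

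## 1. Introduction

The minimax theory of functional regression was first developed for completely observed curves. Hall and Horowitz (2007) found the optimal rate for the slope in the linear model. Dou, Pollard and Zhou (2012) showed that the same rate holds for general exponential families when the curves are Gaussian. Their stated aim was to understand the difficulties created by nonlinearity, and in their setting it costs nothing.

In applications a curve is usually seen only through a few noisy values (James, 2002; Yao, Müller and Wang, 2005). For the linear model, the optimal rates under such sampling were recently determined by Yan and Yao (2026a, 2026b). Two measurements per curve already give a polynomial rate. This paper asks which exponential families behave in the same way, and how many measurements the others need. The answer depends on the response distribution in a way that cannot be seen with complete curves.

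Let $(y_i,X_i)$, $i\le n$, be independent copies of $(y,X)$, where $X$ is a random function on $[0,1]$. Given $X$, the response has distribution $Q_\lambda$, with
$$
\frac{dQ_\lambda}{dQ_0}(y)=e^{\lambda y-\psi(\lambda)},\qquad \lambda=a+\int_0^1X(t)B(t)\,dt .
$$
We observe $y_i$ and $m\ge2$ pairs $(T_{ij},W_{ij})$, where the times $T_{ij}$ are uniform and
$$
W_{ij}=X_i(T_{ij})+\varepsilon_{ij}.
$$
The laws of the curves and of the errors are unknown. Section 2 defines a class $\mathcal F$ of such models, in which the covariance eigenvalues are of order $k^{-\alpha}$ and the slope coefficients are $O(k^{-\beta})$, for $\alpha>1$ and $\beta>1/2$. Put
$$
\mathcal R_{n,m}=\inf_{\widehat B}\sup_{\mathcal F}E\|\widehat B-B\|_{L^2}^2,\qquad
r_{n,m}=n^{-\frac{2\beta-1}{\alpha+2\beta}}+(nm)^{-\frac{2\beta-1}{2\alpha+2\beta}} .
$$
The sequence $r_{n,m}$ is the linear-model rate of Yan and Yao. Its first term is the rate for complete curves.

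Let $q$ be the Lebesgue density of the absolutely continuous part of $Q_0$, with $1/0=\infty$. The deciding condition is:

**(Q)** There is a nonempty open interval $I$ with $\int_I dy/q(y)<\infty$.

Throughout, $c$ and $C$ are positive constants depending only on $Q_0$ and $\mathcal F$. The inequalities in the theorems hold for all large $n$, uniformly in $m\ge 2$.

**Theorem 1 (Two measurements, or no fixed number).** *For every family, $\mathcal R_{n,m}\ge c\,r_{n,m}$. Moreover:*

*(i) if (Q) holds, then $\mathcal R_{n,m}\le C\,r_{n,m}$;*

*(ii) if (Q) fails, then $\mathcal R_{n,m}/r_{n,m}\to\infty$ for every fixed $m$.*

Condition (Q) requires no smoothness and allows atoms. It holds whenever $q$ is bounded below on an interval. It fails for all discrete laws, and also for the uniform law on a Cantor set of positive measure. For counts the failure is severe.

**Theorem 2 (Count responses).** *Let $Q_0$ be carried by $\{0,1,2,\dots\}$, with $Q_0\{0\}>0$.*

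*(i) If the integer $L\ge1$ satisfies $Q_1\{y>L\}\le1/(4n)$, then*
$$
\mathcal R_{n,m}\ge\exp(-CLm-m^C).
$$
*In particular, $\mathcal R_{n,m}\ge n^{-o(1)}$ for every fixed $m$.*

*(ii) For the Poisson family, $\mathcal R_{n,2}\to0$. With $\ell_n=\log\log n$,*
$$
\begin{aligned}
\mathcal R_{n,m}&\ge n^{-Cm/\ell_n}&&\text{if } m\le \ell_n,\\
\mathcal R_{n,m}&\le r_{n,m}\;n^{C\ell_n/\min\{m,\,(\log n)^{1/3}\}}&&\text{if } m\ge C\ell_n .
\end{aligned}
$$
*These lower bounds remain valid if the errors are i.i.d., independent of everything else, and have any known admissible law, including $\varepsilon\equiv0$.*

Poisson regression therefore has a transition at $m\asymp\log\log n$. If $m/\ell_n\to0$, no polynomial rate is possible. If $m/\ell_n\to\infty$, the minimax risk is $r_{n,m}n^{o(1)}$. The obstruction disappears when the curves are Gaussian, or when $m$ is moderately large.

**Theorem 3 (Bounds for all families).** *For every family:*

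*(i) the minimax risk over the models in $\mathcal F$ with Gaussian $X$ is of order $r_{n,m}$;*

*(ii) $\mathcal R_{n,m}\asymp r_{n,m}$ if $m\ge C\log n/\log\log n$.*

Thus the Gaussian assumption of Dou, Pollard and Zhou, which may look like a convenience, changes the minimax rate for sparsely sampled curves.

Besides the linear theory, to which Zhou, Yao and Zhang (2023) also contributed, the closest work is on learning from a few attributes per example. Cesa-Bianchi, Shalev-Shwartz and Shamir (2011) estimate analytic gradients by multiplying independent noisy copies, a device we use. Bullins, Hazan and Koren (2016) show that a fixed number of attributes limits the attainable precision for absolute and hinge losses. Their setting has no likelihood, so properties of the response law such as (Q) play no part. Müller and Stadtmüller (2005) treat generalized functional models with complete curves. We know of no published minimax rates for nonlinear exponential families with discretely observed curves.

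Several other ingredients are borrowed. Integration by parts in the response goes back to Stein and to Hudson (1978), and underlies score matching (Hyvärinen, 2005). Unbiased estimating equations under measurement error are corrected scores in the sense of Nakamura (1990). The proof of Theorem 1(ii) uses projection on a nuisance tangent space (Bickel et al., 1993; compare Bonhomme, 2012). The construction for Theorem 2(i) is an instance of bounded indistinguishability (Bogdanov et al., 2016). Theorem 3 uses the identity of Brillinger (1982), applied to complete curves by Balasubramanian, Müller and Sriperumbudur (2025), and a version of the exponential loss of boosting (Friedman, Hastie and Tibshirani, 2000).

Section 2 states the assumptions and Section 3 constructs the estimators. Upper bounds are proved in Section 4 and lower bounds in Section 5. The lemmas are proved in Section 6.

## 2. Regularity conditions

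The only assumption on the family is that $Q_0$ is nondegenerate and $\psi$ is finite on $\mathbb R$. We write $E_\lambda$ for expectation under $Q_\lambda$. Convexity gives $\psi(\lambda)\ge\lambda\psi'(0)$.

Let $e_1=1$ and $e_k(t)=\sqrt2\cos((k-1)\pi t)$ for $k\ge2$. For $k\ge1$ put
$$
x_k=\langle X,e_k\rangle,\qquad b_k=\langle B,e_k\rangle,\qquad \theta_k=k^{-\alpha},
$$
and let $x_0=1$, $b_0=a$, $\theta_0=1$. For a square summable sequence $v$, write
$$
\lambda_v=\sum_{k\ge0}v_kx_k,\qquad \|v\|_\theta^2=\sum_{k\ge0}\theta_kv_k^2 .
$$
The true canonical parameter is $\lambda_b$.

**Definition 1.** For $\alpha>1$, $\beta>1/2$ and $R\ge1$, the class $\mathcal F$ consists of all models satisfying the following conditions.

**(X)** $X$ has continuous paths and $E\exp(\|X\|_\infty^2/R^2)\le2$. For all $v$,
$$
E\lambda_v^2\ge R^{-1}\|v\|_\theta^2,\qquad E\lambda_v^4\le R\|v\|_\theta^4 .
$$

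**(B)** $|b_0|\le R$, and $|b_k|\le Rk^{-\beta}$ for $k\ge1$.

**(W)** Given $(y,X)$, the pairs $(T_j,\varepsilon_j)$ are i.i.d., with a law depending only on $X$. Each $T_j$ is uniform, $E(\varepsilon_j\mid X,T_j)=0$ and $E(\varepsilon_j^2\mid X,T_j)\le R$.

We assume that $R$ exceeds a constant $R_0(\alpha)$, so that $\mathcal F$ contains the designs of Section 5. These are built from
$$
X^\circ=\sum_{k\ge2}\theta_k^{1/2}\zeta_ke_k,\qquad \zeta_k\ \text{i.i.d. } N(0,1).
$$
Since $E(X^\circ(s)-X^\circ(t))^2\le C|s-t|^{\min(\alpha-1,1)}$, the theorems of Kolmogorov and Fernique show that $X^\circ$ has continuous paths and a sub-Gaussian supremum.

*Remark.* Condition (X) is the link condition of Cardot and Johannes (2010), together with moment bounds. The covariance is unknown and need not be diagonal in $(e_k)$. Compared with Dou, Pollard and Zhou, we need no Gaussianity, eigenvalue spacing, growth condition on $\psi$, or restriction $\beta>(\alpha+3)/2$. The slope class also no longer depends on the covariance. In exchange, the covariance is tied to a known basis, whereas they allow arbitrary eigenfunctions. The estimators use $\alpha$, $\beta$ and $R$.

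*Remark.* Condition (W) allows errors whose law depends on the signal. The proof of Theorem 1(ii) uses this freedom. Theorem 2 shows that it is not needed for counts.

*Remark.* The proof of Theorem 1(i) evaluates $\psi$ only at $\lambda_b$. It therefore also covers gamma and inverse Gaussian responses, provided $\lambda_b$ stays in a fixed compact subset of the interior of the natural parameter interval. The set of points near which $1/q$ is integrable is the regular set in Hamza's closability criterion (Fukushima, Oshima and Takeda, 2011, Section 3.1). Condition (Q) says that this set is nonempty.

*Remark.* For Poisson responses and $\log\log n\ll m\ll\log n/\log\log n$, we determine the risk only up to a factor $n^{o(1)}$. The smallest $m$ that gives the exact order $r_{n,m}$ remains open.

## 3. Methodology

Fix a cutoff $J$ and a vector $g=(g_0,\dots,g_J)$. Given $(y,X)$, the variables
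$$
v_j(g)=g_0+W_j\sum_{k=1}^Jg_ke_k(T_j)
$$
are i.i.d. with mean $\lambda_g$. Polynomials in $\lambda_g$ can therefore be estimated without bias. We replace the likelihood score by a polynomial
$$
A(y,t)=\sum_{l=0}^dA_l(y)t^l,\qquad d\le m/2,
$$
chosen so that $E_\lambda A(y,t)$ has the sign of $t-\lambda$, up to a small error. For each subject, compute
$$
\widehat A(g)=\sum_{l=0}^dA_l(y)\,v_1(g)\cdots v_l(g),\qquad
\widehat x_k=\frac1{m-d}\sum_{j>d}W_je_k(T_j),\qquad \widehat x_0=1 .
$$
Starting from $g^1=0$, use subject $i$ to update
$$
g^{i+1}_k=\operatorname{clip}_k\Big(g^i_k-\frac{8RH}{i+1}\,\theta_k^{-1}\widehat A_i(g^i)\,\widehat x_{ik}\Big),\qquad 0\le k\le J. \tag{1}
$$
Here $\operatorname{clip}_k$ projects onto the interval that (B) allows for $b_k$, and $H$ is the constant in Lemma 1 below. The estimator is $\widehat b=g^{n+1}$, extended by zeros, and $\widehat B=\sum_{k\ge1}\widehat b_ke_k$. The usual cutoff is $J=\lceil J_{n,m}\rceil$, where
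$$
J_{n,m}=\min\{n^{1/(\alpha+2\beta)},(nm)^{1/(2\alpha+2\beta)}\},\qquad J_{n,m}^{1-2\beta}\asymp r_{n,m}.
$$

Under (Q), choose a nonzero smooth function $u\ge0$ with compact support in $I$, and take
$$
A(y,t)=\frac{t\,u(y)+u'(y)}{q(y)}. \tag{2}
$$
We set $A=0$ where $q=0$, and on a Lebesgue null set that carries the singular part of $Q_0$.

For counts we use an approximate integration by parts of high order. Let $F$ be the density of a sum of $Lp$ independent uniform variables on $[0,1/p]$, so that $F$ is supported on $[0,L]$. With $\partial$ denoting differentiation, put
$$
S(z)=z\prod_{j=1}^p\Big(1+\frac{z^2}{(2\pi j)^2}\Big),\qquad
A(k,t)=\frac{[S(t+\partial)F](k)}{Q_0\{k\}}\quad(0\le k\le L), \tag{3}
$$
and $A(k,t)=0$ for other $k$. Poisson summation expresses the difference between a sum and an integral through the frequencies $2\pi j$. The zeros of $S$ remove the first $p$ of them, and the smoothness of $F$ controls the rest.

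## 4. Proofs of the upper bounds

### 4.1. Technical lemmas

Fix $\Lambda_0$ such that $P\{|\lambda_b|>\Lambda_0\}\le1/(4R^3)$ throughout $\mathcal F$. The first lemma reduces estimation to the choice of $A$.

**Lemma 1.** *Suppose that the following hold for some $C_0,\Gamma,H\ge1$ and $\epsilon\ge0$.*

*(A1) $\{E_\lambda A_l(y)^2\}^{1/2}\le\Gamma e^{C_0|\lambda|}C_0^l/l!$ for all $\lambda$ and $l$.*

*(A2) $E_\lambda A(y,t)=(t-\lambda)\kappa(\lambda,t)+\rho(\lambda,t)$, where $0\le\kappa\le He^{C_0(|\lambda|+|t|)}$ and $\kappa\ge1/H$ for $|\lambda|\le\Lambda_0$. Moreover, $E\rho(\lambda_b,\lambda_g)^2\le\epsilon^2$ for all models in $\mathcal F$ and all $g$ satisfying (B).*

*Then, with $C$ depending only on $C_0$ and $\mathcal F$,*
$$
E\sum_{k\ge0}(\widehat b_k-b_k)^2\le CH^2\Big\{J^{1-2\beta}+J^\alpha\epsilon^2+\frac{\Gamma^2}{n}\Big(J^{1+\alpha}+\frac{J^{1+2\alpha}}m\Big)\Big\}.
$$
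*If $\epsilon\le1/n$ and $J=\lceil J_{n,m}\rceil$, the right side is at most $CH^2\Gamma^2r_{n,m}$.*

The second lemma verifies these conditions for counts.

**Lemma 2.** *There is a universal constant $C_*$ with the following property. Let $Q_0$ be carried by the integers. Let $p\ge\Lambda_0$ and $L\ge C_*p$ be positive integers, and suppose that $\Omega=1/\min_{0\le k\le L}Q_0\{k\}$ is finite. Then the polynomial (3), of degree $2p+1$, satisfies (A1) and (A2) with*
$$
C_0=1,\qquad\Gamma=2pe^p\Omega,\qquad H=C\Omega e^{\Lambda_0L},\qquad \epsilon=Cpe^{\pi p}\,\Omega\,\pi^{-Lp}.
$$

### 4.2. Proof of Theorem 1(i)

Under (Q), $q>0$ almost everywhere on $I$. For the polynomial (2), integration by parts gives
$$
E_\lambda A(y,t)=e^{-\psi(\lambda)}\int(tu+u')e^{\lambda y}\,dy=(t-\lambda)\,e^{-\psi(\lambda)}\int u(y)e^{\lambda y}\,dy .
$$
Thus (A2) holds with $\rho=0$ and a constant $H$. Also
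$$
E_\lambda(A_0^2+A_1^2)=\int_I\frac{u^2+u'^2}{q}\,e^{\lambda y-\psi(\lambda)}\,dy\le Ce^{C|\lambda|},
$$
which gives (A1). Since $d=1$, Lemma 1 applies for every $m\ge2$. ∎

### 4.3. Proof of the upper bounds in Theorem 2

For the Poisson family, $\Omega=e\,L!$. Take
$$
p=\big\lfloor\min\{(m-2)/4,\ (\log n)^{1/3}\}\big\rfloor,\qquad L=\lceil2(\log n)/p\rceil .
$$
Then $2p+1\le m/2$, and $L\ge C_*p$ for large $n$. The constants in Lemma 2 satisfy
$$
\log(\Omega H\Gamma)\le C\ell_n(\log n)/p,\qquad \pi^{-Lp}\le n^{-2}.
$$
If $m$ exceeds a large multiple of $\ell_n$, then $p\ge\Lambda_0$ and $\epsilon\le1/n$. Lemma 1 gives the stated bound.

For consistency with $m=2$, note that the functions $z^ke^{-z}$ span a dense subspace of $C_0[0,\infty)$. Indeed, if a finite signed measure annihilates them, all derivatives of its Laplace transform vanish at $1$, so the measure is zero.

With $z=e^\lambda$, each element of this span equals $E_\lambda h(y)$ for a finitely supported $h$. Approximate $\log z$ multiplied by a continuous cutoff. Given $\epsilon>0$, this yields a bounded $h$ such that the function $\lambda\mapsto\lambda-E_\lambda h(y)$, evaluated at $\lambda_b$, has $L^2$ norm at most $\epsilon$ throughout $\mathcal F$.

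Apply Lemma 1 to $A(y,t)=t-h(y)$, with $\kappa=H=C_0=1$. It gives
$$
\limsup_n\mathcal R_{n,2}\le C(J^{1-2\beta}+J^\alpha\epsilon^2).
$$
Let $\epsilon\to0$ and then $J\to\infty$. ∎

### 4.4. Proof of the upper bounds in Theorem 3

*Part (i), Step 1: the direction.* Let $h=\arctan$ and $f(\lambda)=E_\lambda h(y)$. The function $f$ is bounded and smooth, and $f'=\operatorname{cov}_\lambda(h(y),y)>0$. Here $\lambda_b\sim N(\nu,\varsigma)$, with $(\nu,\varsigma)$ in a fixed rectangle $\mathcal K=[-C,C]\times[0,C]$.

For a standard normal $G$, put $U(\nu,\varsigma)=Ef(\nu+\sqrt\varsigma\,G)$. This solves the heat equation with bounded smooth initial data, so it is smooth up to $\varsigma=0$. Its derivative $U_\nu=Ef'(\lambda_b)$ is bounded above and away from zero on $\mathcal K$.

By Stein's lemma, the best linear predictor of $h(y)$ is
$$
\lambda_{b^*}=U+U_\nu\,(\lambda_b-\nu).
$$
Thus $b^*_k=U_\nu b_k$ for $k\ge1$, and $b^*$ satisfies (B) with a larger constant. For $A(y,t)=t-h(y)$ we have
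$$
E[A(y,\lambda_g)\lambda_v]=E[(\lambda_g-\lambda_{b^*})\lambda_v].
$$
This is identity (5) in the proof of Lemma 1, with $b^*$ in place of $b$, $\kappa=1$ and $\rho=0$. That proof, applied to half of the subjects with the enlarged clipping intervals, yields a bounded estimator $\widehat b^*$ whose mean squared error is at most $Cr_{n,m}$.

*Step 2: the scale.* On the other half, compute the sample mean of $h(y)$ and the sample covariance of $h(y)$ with $v_1(\widehat b^*)$. Given $\widehat b^*$, the corresponding population covariance is $\operatorname{cov}(\lambda_{b^*},\lambda_{\widehat b^*})$. It lies within $C\|\widehat b^*-b^*\|_\theta$ of $\varsigma U_\nu^2$. Hence
$$
\Phi(\nu,\varsigma)=(U,\ \varsigma U_\nu^2)
$$
is estimated with mean squared error at most $Cr_{n,m}$.

The map $\Phi$ is injective. It determines
$$
(U,\sqrt\varsigma\,U_\nu)=E[(1,G)f(\nu+\sqrt\varsigma\,G)],
$$
which is a strictly monotone function of $(\nu,\sqrt\varsigma)$ because $f$ is strictly increasing. Using $U_\varsigma=U_{\nu\nu}/2$, the Jacobian determinant of $\Phi$ is
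$$
U_\nu\{U_\nu(U_\nu+\varsigma U_{\nu\nu\nu})-\varsigma U_{\nu\nu}^2\}=U_\nu\{Ef'\cdot E(G^2f')-(E\,Gf')^2\}>0,
$$
where $f'$ is evaluated at $\nu+\sqrt\varsigma\,G$. By compactness, $\Phi^{-1}$ is Lipschitz on $\Phi(\mathcal K)$.

Minimum distance estimation over $\mathcal K$ therefore gives an estimator $\widehat U_\nu\ge c$ with mean squared error at most $Cr_{n,m}$. Take $\widehat b_k=\widehat b_k^*/\widehat U_\nu$ for $k\ge1$.

*Part (ii).* Choose $y_0$ and a bounded, compactly supported $w\ge0$ such that $wQ_0$ charges both sides of $y_0$ and $\int(y-y_0)w\,dQ_0=0$. Put
$$
A^\infty(y,t)=-w(y)(y-y_0)e^{-t(y-y_0)},\qquad \chi(s)=\int A^\infty(y,s)\,Q_0(dy).
$$
Then
$$
E_\lambda A^\infty(y,t)=e^{y_0\lambda-\psi(\lambda)}\chi(t-\lambda),\qquad \chi(0)=0,\qquad c\le\chi'(s)\le Ce^{C|s|}.
$$
Let $A$ be the Taylor polynomial of $A^\infty$ in $t$, of degree $d=\lfloor m/2\rfloor$. Conditions (A1) and (A2) hold with constant $\Gamma$ and $H$, and with
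$$
|\rho|\le C(C|t|)^{d+1}e^{C|t|}/(d+1)! .
$$
Since $\lambda_g$ is uniformly sub-Gaussian, we may take $\epsilon=(C/d)^{(d+1)/2}$. This is at most $1/n$ when $m$ exceeds a large multiple of $\log n/\log\log n$. Apply Lemma 1. ∎

## 5. Proofs of the lower bounds

### 5.1. Technical lemmas

The first lemma converts a bound on Fisher information into a minimax bound. Let
$$
\mathcal W=(T_j,\ X^\circ(T_j)+\varepsilon_j^\circ)_{j\le m},
$$
where the uniform times, the standard normal errors $\varepsilon_j^\circ$ and $X^\circ$ are independent.

**Lemma 3.** *Let $(P_t)_{t\in\mathbb R}$ be a Markov kernel such that, for some $t_0>0$, $C_1$ and $s\in L^2(P_0)$,*
$$
\|dP_t/dP_0-1-ts\|_{L^2(P_0)}\le C_1t^2\qquad(|t|\le t_0).
$$
*Suppose we observe $n$ copies of $(V,\mathcal W)$, where $V$ has law $P_{\langle X^\circ,B\rangle}$ given $(X^\circ,\mathcal W)$. Fix $b_1$, and fix $\tau>0$ with $\tau\ge\|s\|^2$. For all large $n$ and all $m$, the minimax risk over $\{|b_k|\le k^{-\beta},\ k\ge2\}$ is at least $c\,r_{\tau n,m}$. The constant $c$ depends only on $\alpha$ and $\beta$.*

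The next lemma explains the role of (Q). Let $\xi$ be uniform on $[-\frac12,\frac12]$. Given $\xi$, let $y\sim Q_\xi$ and let $Z_1,\dots,Z_m$ be signs with mean $\xi$, all independent. Put $V=(y,Z_1,\dots,Z_m)$.

**Lemma 4.** *If (Q) fails, then for every $\tau>0$ there is a bounded function $\phi$ with $E\phi(\xi)=0$ such that*
$$
s_\phi=E[\,y-\psi'(\xi)+\phi(\xi)\mid V\,]\qquad\text{satisfies}\qquad Es_\phi^2\le\tau .
$$

The last lemma hides a shift of the canonical parameter from any $m$ out of $2m+1$ coordinates. For $\eta\in\{0,\dots,L\}^M$, write $|\eta|=\sum_l\eta_l$.

**Lemma 5.** *Let $M=2m+1$, $L\ge1$ and $0<\omega\le1$. Let $\mu$ be a probability on $\{0,\dots,L\}$ that gives every point mass at least $\omega/(L+1)$. For $|s|\le\omega^Me^{-6LM}$ there are measures $\pi_s$ on $\{0,\dots,L\}^M$ such that:*

*(a) $\pi_0=\mu^{\otimes M}$ and $\frac12\pi_0\le\pi_s\le\frac32\pi_0$;*

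*(b) for every $k\in\{0,\dots,L\}$ and every set $D$ of at most $m$ coordinates, the $\eta_D$-marginal of $e^{k(s-|\eta|/L)}\pi_s(\eta)$ does not depend on $s$.*

### 5.2. Proof of the lower bounds in Theorems 1 and 3

Take $X=\zeta_1e_1+X^\circ$ with an independent standard normal $\zeta_1$. Use standard normal errors and $a=b_1=0$. The data are a function of $\mathcal W$ and $V=(y,\zeta_1)$. Lemma 3 applies with $s=y-\psi'(0)$ and $\tau=\psi''(0)$. It gives the bound $c\,r_{n,m}$ for every family, already for Gaussian curves.

Now suppose that (Q) fails. Fix $m$ and $\tau\in(0,1)$, take $\phi$ from Lemma 4, and choose $t_0\le1$ with $t_0\|\phi\|_\infty\le1/2$. Let $a=0$, $b_1=1$ and
$$
X=\xi e_1+X^\circ,\qquad t=\langle X^\circ,B\rangle,
$$
so that $\lambda_b=\xi+t$. Given $X^\circ$, let $\xi$ have density
$$
1+t\,1\{|t|\le t_0\}\,\phi(\xi)\qquad\text{on }[-\tfrac12,\tfrac12].
$$
This density lies between $1/2$ and $3/2$, so (X) holds with a constant that does not depend on $\phi$.

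Take errors $\varepsilon_j=Z_j-\xi+\varepsilon_j^\circ$, where the signs $Z_j$ are conditionally independent with mean $\xi=x_1$. They satisfy (W), and
$$
W_j=X^\circ(T_j)+\varepsilon_j^\circ+Z_j .
$$
The data are therefore a function of $(V,\mathcal W)$, with $V=(y,Z_1,\dots,Z_m)$. For $|t|\le t_0$, the conditional law $P_t$ of $V$ satisfies
$$
\frac{dP_t}{dP_0}=E\big[e^{ty-\psi(\xi+t)+\psi(\xi)}\{1+t\phi(\xi)\}\,\big|\,V\big]=1+ts_\phi+O(t^2)
$$
in $L^2(P_0)$. Here the expectation is computed at $t=0$, and the remainder bound holds because $y$ has all exponential moments. Lemma 3 gives
$$
\liminf_n\mathcal R_{n,m}/r_{n,m}\ge c\,\tau^{-(2\beta-1)/(2\alpha+2\beta)} .
$$
The constant $c$ does not depend on $\tau$. Letting $\tau\to0$ proves Theorem 1(ii). ∎

### 5.3. Proof of the lower bounds in Theorem 2

*Step 1: two models.* Let $M=2m+1$, and let $\varphi$ be a smooth probability density with compact support in $(0,1)$. The functions
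$$
\varphi_l(t)=M\{\varphi(2Mt-l+1)+\varphi(2M(1-t)-l+1)\},\qquad 1\le l\le M,
$$
have disjoint supports and integral one. They are orthogonal to $e_2$ by symmetry about $1/2$. Put
$$
X=X'+X'',\qquad X'=\sum_{k\ge1}\theta_k^{1/2}\zeta_ke_k,\qquad X''=-\frac1L\sum_{l=1}^M\eta_l\varphi_l .
$$
The $\zeta_k$ are independent. Now $\zeta_1$ and $\zeta_2$ are uniform signs, and the others are standard normal.

Apply Lemma 5 with $\mu=(1-\omega)\delta_0+\omega\,\mathrm{Unif}\{0,\dots,L\}$, where $\omega$ is chosen below. For $\delta\in\{0,\ \omega^Me^{-6LM}\}$, take $a=-1$ and $B=e_1+2^{\alpha/2}\delta e_2$. With $s=\delta\zeta_2$,
$$
\lambda_b=\zeta_1-1+s-|\eta|/L\le1 .
$$
Given $X'$, let $\eta$ have law proportional to $e^{\psi(\lambda_b)}\pi_s(\eta)$.

*Step 2: both models belong to $\mathcal F$.* Write $\|x\|_*^2=\sum_{k\ge1}k^\alpha\langle x,e_k\rangle^2$. This norm dominates a multiple of $\|x\|_\infty$, because $\alpha>1$. Integration by parts gives $\|X''\|_*\le M^C$.

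For $\lambda\le1$ we have $Q_0\{0\}\le e^{\psi(\lambda)}\le e^{\psi(1)}$. Lemma 5(a) therefore gives $P(X''\ne0\mid X')\le CM\omega$. Taking $\omega=\exp(-M^{C'})$ with $C'$ large ensures both (B) and
$$
E[\exp(4\|X''\|_*^2)\mid X']\le2 .
$$
In particular, $E\|X''\|_*^2\le1/4$. The contribution of $X''$ to $\lambda_v$ is at most $\|X''\|_*\|v\|_\theta$, and $X'$ alone gives $E\lambda_v^2=\|v\|_\theta^2$. Condition (X) follows from the triangle inequality, with a constant depending only on $\alpha$.

*Step 3: the models are indistinguishable.* Condition on $X'$ and the sampling times, whose law is the same in both models. The measurements involve $\eta$ only through $\eta_D$, where $D$ indexes the supports hit by the times and $|D|\le m$. The conditional probability of $\{y=k\}$ and a given $\eta$ is proportional to
$$
Q_0\{k\}\,e^{k(\zeta_1-1)}\,e^{k(s-|\eta|/L)}\,\pi_s(\eta).
$$
By Lemma 5(b), the law of $(y,\eta_D)$ given $y\le L$ is the same in the two models.

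Since $\lambda_b\le1$, monotonicity of likelihood ratios bounds the probability of $y>L$ by $1/(4n)$ in each model. The laws of the whole sample are thus within $1/4$ in total variation, whatever the law of the independent errors. The two-point bound gives
$$
\mathcal R_{n,m}\ge c\,\omega^{2M}e^{-12LM}\ge\exp(-CLm-m^C).
$$

For every $u>0$, Markov's inequality gives $Q_1\{y>L\}\le e^{\psi(1+u)-\psi(1)-uL}$. We may therefore take $L=o(\log n)$, which completes part (i). For the Poisson family we may take $L\le C(\log n)/\ell_n$. If $m\le\ell_n$, then $m^C\le(\log n)/\ell_n$ for large $n$, which gives the lower bound in part (ii). ∎

## 6. Proofs of technical lemmas

### 6.1. Proof of Lemma 1

Let $b^J$ be $b$ truncated after coordinate $J$, so that $\|b-b^J\|_\theta^2\le CJ^{1-\alpha-2\beta}$. Fix $g=(g_0,\dots,g_J)$ satisfying (B). Both $|\lambda_b|$ and $|\lambda_g|$ are at most $C(1+\|X\|_\infty)$.

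We first bound the noise. Since $E[v_j(g)^2\mid X]\le C(1+\|X\|_\infty)^2$, Minkowski's inequality, conditional independence and (A1) give
$$
E[\widehat A(g)^2\mid X]\le\Gamma^2e^{C(1+\|X\|_\infty)} .
$$
Given $X$, the variable $\widehat x_k$ is independent of $\widehat A(g)$, and
$$
E[\widehat x_k^2\mid X]\le x_k^2+2(\|X\|_\infty^2+R)/m .
$$
By (X) and the Cauchy–Schwarz inequality,
$$
\sum_{k\le J}\theta_k^{-1}E[\widehat A(g)^2\widehat x_k^2]\le \mathsf V:=C\Gamma^2(J+J^{1+\alpha}/m). \tag{4}
$$

Next we bound the drift. Put $v=g-b^J$. Unbiasedness and (A2) give
$$
\sum_{k\le J}v_kE[\widehat A(g)\widehat x_k]=E[A(y,\lambda_g)\lambda_v]=E[\{(\lambda_g-\lambda_b)\kappa+\rho\}\lambda_v]. \tag{5}
$$
We have $(\lambda_g-\lambda_b)\lambda_v\ge\frac12\lambda_v^2-\frac12\lambda_{b-b^J}^2$. By (X) and the choice of $\Lambda_0$,
$$
E\lambda_v^21\{|\lambda_b|\le\Lambda_0\}\ge\|v\|_\theta^2/(2R),\qquad E\kappa\lambda_{b-b^J}^2\le CH\|b-b^J\|_\theta^2 .
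$$
Also $|E\rho\lambda_v|\le\epsilon R^{1/4}\|v\|_\theta$. Hence (5) is at least
$$
\frac{\|v\|_\theta^2}{8RH}-\mathsf U,\qquad \mathsf U:=CH(J^{1-\alpha-2\beta}+\epsilon^2).
$$

The remaining argument is standard (Nemirovski et al., 2009). Let $D_i=E\|g^i-b^J\|_\theta^2$ and $\gamma=8RH$. Clipping does not increase the distance to $b^J$, and $g^i$ is independent of subject $i$. From (1), (4) and the drift bound,
$$
D_{i+1}\le\frac{i-1}{i+1}D_i+\frac{2\gamma\mathsf U}{i+1}+\frac{\gamma^2\mathsf V}{(i+1)^2}.
$$
Multiplying by $i(i+1)$ and summing gives $D_{n+1}\le\gamma\mathsf U+\gamma^2\mathsf V/n$. Finally,
$$
E\sum_k(\widehat b_k-b_k)^2\le J^\alpha D_{n+1}+CJ^{1-2\beta}.
$$
The last assertion of the lemma follows from $J^{\alpha+2\beta}\le Cn$ and $J^{2\alpha+2\beta}\le Cnm$. ∎

### 6.2. Proof of Lemma 2

Put $N=Lp$ and $d=2p+1$. Take $C_*\ge7$, so that $N\ge d+4$. The Taylor coefficients of $S$ are nonnegative and are dominated by those of $2\sinh(z/2)$.

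Differentiating one uniform density produces a signed measure of total mass $2p$. Hence $\|F^{(r)}\|_\infty\le p(2p)^r$ for $r\le d$, and
$$
|A_l(k)|=\frac{|[S^{(l)}(\partial)F](k)|}{l!\,Q_0\{k\}}\le\frac{\Omega p\,S^{(l)}(2p)}{l!}\le\frac{2pe^p\Omega}{l!}.
$$
This proves (A1).

The function $e^{\lambda y}[S(t+\partial)F](y)$ is twice continuously differentiable and has compact support. Poisson summation and integration by parts give
$$
E_\lambda A(y,t)=e^{-\psi(\lambda)}\sum_{j\in\mathbb Z}S(t-z_j)\widehat F(z_j), \tag{6}
$$
where
$$
z_j=\lambda+2\pi ij,\qquad \widehat F(z)=\Big(\int_0^1e^{zy/p}\,dy\Big)^N .
$$
If $|\lambda|\le2\pi p$, let $(t-\lambda)\kappa$ be the sum of the terms with $|j|\le p$. Otherwise let $\kappa=0$. The remaining terms form $\rho$. We shall use
$$
e^{-\psi(\lambda)}\max(1,e^{\lambda L})\le\Omega, \tag{7}
$$
which holds because $Q_\lambda\{0\}$ and $Q_\lambda\{L\}$ are at most one.

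*The main terms.* Let $s=t-\lambda$ and $1\le j\le p$. The polynomial $S(z)$ is a multiple of $\prod_{|l|\le p}(z-2\pi il)$. After cancelling common factors,
$$
|S(s\mp2\pi ij)|\le|S(s)|\prod_{r=1}^j\frac{p+r}{p-j+r}\le\binom{2j}{j}|S(s)|\le4^j|S(s)| .
$$

Next, $|\widehat F(z_{\pm j})|/\widehat F(\lambda)=|\chi(2\pi j/p)|^N$, where $\chi$ is the characteristic function of the density proportional to $e^{\lambda y/p}$ on $[0,1]$. That density is at least $e^{-2\pi}$. For $|u|\le2\pi$ it follows that
$$
1-|\chi(u)|^2\ge e^{-4\pi}\int_0^1\!\!\int_0^1\{1-\cos u(y-y')\}\,dy\,dy'\ge cu^2,
$$
with a universal $c$. The ratio is therefore at most $\exp(-cj^2L/p)$, which is at most $20^{-j}$ if $C_*$ is large.

The terms with $1\le|j|\le p$ have a real sum. Since $2\sum_{j\ge1}5^{-j}=1/2$, that sum is at most half the term $j=0$ in absolute value. Thus $\kappa$ lies between $1/2$ and $3/2$ times
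$$
e^{-\psi(\lambda)}\widehat F(\lambda)\,S(s)/s .
$$
We have $1\le S(s)/s\le e^{|s|/2}$ and $e^{-|\lambda|L}\le\widehat F(\lambda)\le\max(1,e^{\lambda L})$. Together with (7), these give the required bounds on $\kappa$.

*The remainder.* Each remaining term has $a_j:=|z_j|/(2\pi p)\ge\max(1,|j|/p)$. The formula for $\widehat F$ and (7) give
$$
e^{-\psi(\lambda)}|\widehat F(z_j)|\le\Omega\,(2p/|z_j|)^N=\Omega\,(\pi a_j)^{-N}.
$$
Also
$$
|S(t-z_j)|\le a_j^d\,S(|t|+2\pi p)\le a_j^d\,e^{|t|/2+\pi p}.
$$
Since $N-d\ge2$ and $\sum_ja_j^{-2}\le5p$,
$$
|\rho(\lambda,t)|\le5pe^{\pi p}\,\Omega\,\pi^{-N}e^{|t|/2}.
$$
Finally, $Ee^{|\lambda_g|}\le C$, which completes (A2). ∎

### 6.3. Proof of Lemma 3

Let $J=\lceil100J_{\tau n,m}\rceil$. Consider slopes with $b_k\in\{0,(2J)^{-\beta}\}$ for $J<k\le2J$, and $b_k=0$ for all other $k\ge2$. The Varshamov–Gilbert bound (Tsybakov, 2009) provides $2^{J/8}$ of them with pairwise squared distances at least $(J/8)(2J)^{-2\beta}$.

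Fix one such slope. Let $t=\langle X^\circ,B\rangle$ and $\widehat t=E(t\mid\mathcal W)$. The variable $t$ is centered Gaussian with variance at most $J^{1-\alpha-2\beta}$.

Given the times, the measurements have covariance matrix at least the identity. Their covariances with $t$ are $\sum_{k\ge2}\theta_kb_ke_k(T_j)$. Therefore
$$
E\widehat t^{\,2}\le\min\{J^{1-\alpha-2\beta},\ mJ^{1-2\alpha-2\beta}\}\le\frac{J}{100\,\tau n}.
$$
Since $\tau n\le J^{2\alpha+2\beta}$ and $\beta>1/2$,
$$
nEt^4\le3\tau^{-1}J^{2-2\beta}=o(J),\qquad nP(|t|>t_0)\to0,
$$
uniformly in $m$.

We may thus replace $P_t$ by $P_{\bar t}$, where $\bar t=t1\{|t|\le t_0\}$, at a cost $o(1)$ in total variation. Given $\mathcal W$, the density of $V$ with respect to $P_0$ is then $1+\widehat t\,s$ plus a remainder. As $|t-\bar t|\le t^2/t_0$, the remainder has $L^2(P_0)$ norm at most $C'E(t^2\mid\mathcal W)$, where $C'=C_1+\|s\|/t_0$.

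Bound Kullback–Leibler divergence by chi-square divergence. The divergence of the sample from the model in which $V\sim P_0$ independently of $\mathcal W$ is at most
$$
2\tau nE\widehat t^{\,2}+2C'^2nEt^4\le J/50+o(J).
$$
By Fano's inequality, every rule for identifying the slope has maximal error probability at least $1/2$ for large $n$. The risk is therefore at least $cJ^{1-2\beta}\asymp r_{\tau n,m}$. ∎

### 6.4. Proof of Lemma 4

Suppose that the conclusion fails. Let $h(V)\ne0$ be the element of smallest norm in the $L^2$ closure of the affine set $\{s_\phi\}$. It has mean zero and is orthogonal to every $E[\phi(\xi)\mid V]$. Therefore
$$
E(h\mid\xi)=0,\qquad E[h\,\{y-\psi'(\xi)\}]=Eh^2>0 . \tag{8}
$$
The conditional mean given $(y,\xi)$ is a polynomial in $\xi$:
$$
E(h\mid y,\xi)=\sum_{z\in\{\pm1\}^m}h(y,z)\prod_{j\le m}\frac{1+z_j\xi}2=\sum_{l=0}^mh_l(y)\xi^l .
$$
By the second part of (8), the coefficients $h_l$ are not all zero in $L^2(Q_0)$.

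Each product is at least $4^{-m}$, and $\int_{-1/2}^{1/2}e^{\xi y}d\xi\ge ce^{|y|/4}$. It follows from $Eh^2<\infty$ that
$$
\int h_l^2e^{|y|/4}\,dQ_0<\infty\qquad\text{for every }l .
$$
Put $\mu_l=h_lQ_0$. The function
$$
z\mapsto\sum_lz^l\int e^{zy}\mu_l(dy)
$$
is analytic for $|\operatorname{Re}z|<1/8$. By the first part of (8), it vanishes almost everywhere on the real segment, and hence identically. On the imaginary axis this says that
$$
\sum_l(-\partial)^l\mu_l=0
$$
in the sense of distributions.

Let $k$ be the largest index with $\mu_k\ne0$. Then $k\ge1$. Integrating $k$ times shows that $\mu_k$ has a Lebesgue density $u$ equal to the distribution function of $\mu_{k-1}$ plus a continuous function. So $u$ is right-continuous and not identically zero. Hence $|u|\ge\delta>0$ on some open interval $I$.

Since $u=h_kq$ almost everywhere,
$$
\delta^2\int_I\frac{dy}{q}\le\int_Ih_k^2\,q\,dy\le\int h_k^2\,dQ_0<\infty .
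$$
Thus (Q) holds, a contradiction. ∎

### 6.5. Proof of Lemma 5

Put $w_k=e^{-k/L}$ for $0\le k\le L$. By Lagrange interpolation there are signed measures $\nu_k$ on $\{0,\dots,L\}$ such that
$$
\sum_{j}w_{k'}^{\,j}\nu_k(j)=1\{k=k'\}\sum_jw_k^{\,j}\mu(j),\qquad 0\le k'\le L. \tag{9}
$$
We have
$$
\prod_{k'\ne k}|w_k-w_{k'}|\ge(eL)^{-L}k!\,(L-k)!\ge(2e^2)^{-L}.
$$
The coefficients of $\prod_{k'\ne k}(w-w_{k'})$ have absolute sum at most $2^L$. Hence $\|\nu_k\|_1\le30^L$. Define
$$
\sigma_k=\sum_{\substack{\mathcal S\subset\{1,\dots,M\}\\|\mathcal S|>m}}\nu_k^{\otimes\mathcal S}\otimes(\mu-\nu_k)^{\otimes\mathcal S^c},\qquad
\pi_s=\mu^{\otimes M}+\sum_{k=0}^L(e^{-ks}-1)\sigma_k .
$$
For $s$ in the stated range,
$$
\|\pi_s-\mu^{\otimes M}\|_1\le2L(L+1)|s|\,(3\cdot30^L)^M\le\tfrac12\{\omega/(L+1)\}^M .
$$
This proves (a).

For (b), multiply $\sigma_k$ by $w_{k'}^{|\eta|}$ and sum over the coordinates outside $D$.

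If $k'\ne k$, every set $\mathcal S$ with $|\mathcal S|>m$ contains a coordinate outside $D$. By (9), the marginal is zero.

If $k'=k$, every set $\mathcal S$ with $|\mathcal S|\le m$ has a complement containing a coordinate outside $D$. By (9), the terms indexed by these sets have zero marginal, so we may add them to $\sigma_k$. The sum over all $\mathcal S$ is $\mu^{\otimes M}$.

The marginal of $w_k^{|\eta|}\pi_s$ is therefore $e^{-ks}$ times that of $w_k^{|\eta|}\mu^{\otimes M}$. Multiplying by $e^{ks}$ proves (b). ∎
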